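\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=27mm,top=30mm,bottom=35mm]{geometry}

\newcommand{\dd}{{\mathrm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\din}{\partial_{\mathrm{in}}}
\newcommand{\dout}{\partial_{\mathrm{out}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\numberwithin{equation}{section}

\begin{document}

\title{Self-Duality of the Broken Line Process\\ without Product Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rolla, Sidoravicius, Surgailis and Vares showed that a non-trivial broken line process with independent boundary flows is self-dual only for exponential or geometric births.
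We remove the independence assumption, and we weaken self-duality to an identity between two laws on the real line.
First we find all self-dual processes on a rectangle with both sides at least two, and on the infinite lattice.
Then we consider any translation invariant process with independent non-constant births.
We prove that if the mass annihilated at a site has the same law as the mass created there, then this law is exponential or geometric up to a shift, and the process is a mixture of the known product ones.
The same is true if the annihilated masses are independent.
No moment, density or ergodicity assumption is made.
In dimension three and higher, neither property holds for any non-constant births.
As an application we determine when the dual weights of a Busemann function in last passage percolation are distributed as the original weights.
\end{abstract}

{\small AMS Subject Classifications: 60K35, 60K25, 62E10, 94A17.

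Key words: broken line process, self-duality, last passage percolation, Burke's theorem, Busemann function, entropy.}

\section{Introduction}

Our purpose is to decide which birth distributions make the \emph{broken line process} of Rolla, Sidoravicius, Surgailis and Vares~\cite{rssv} self-dual, when nothing is assumed about its boundary conditions.
The process is a geometric form of stationary last passage percolation and of queues in tandem, and self-duality is its version of Burke's theorem.
For exponential or geometric weights, this property is behind the computation of the time constant~\cite{rssv}, the cube root fluctuations~\cite{balazs06}, and the duality of geodesic trees~\cite{pimentel16,seppalainen18}; see also~\cite{draief05}.

Informally, two flows $\zeta^+$ and $\zeta^-$ arrive at each site of a planar lattice.
A mass $\zeta^+\wedge\zeta^-$ of each is annihilated, a mass $\xi$ of each is born, and the flows
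\begin{equation}
\label{eqflow}
 \eta^+=\xi+[\zeta^+-\zeta^-]^+,
 \qquad
 \eta^-=\xi+[\zeta^--\zeta^+]^+
\end{equation}
move on to two neighboring sites.
The births are i.i.d.
Reversing space and time gives an evolution with the same rule, in which births and annihilations have changed places.
The process is \emph{self-dual} if this operation preserves its law.

Theorem~3.1 of~\cite{rssv} says that if $\zeta^+,\zeta^-,\xi$ are \emph{independent}, $\xi$ is not constant, and~\eqref{eqflow} is self-dual, then the three variables are exponential or geometric up to a common shift.
This is closely related to the theorems of Ferguson~\cite{ferguson64} and Crawford~\cite{crawford66} on the minimum and the difference of two independent variables.
Later characterizations, by Chaumont and Noack~\cite{chaumont18} for polymers and by Croydon and Sasada~\cite{croydon21} for polymers and their zero temperature limits, also concern product measures.
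However, stationary processes exist for general birth laws with enough moments~\cite{mairesse03,georgiou17}, and in every dimension~\cite{groathouse23}.
Their laws are not explicit and their flows are dependent (see~\cite{alevy21} for their correlations).
The results just quoted do not say whether such a process can be self-dual.

We show that it cannot, and that much less than self-duality is already impossible.
Theorems~\ref{theobox} and~\ref{theolattice} list all self-dual processes, with arbitrary boundary conditions, on a rectangle of size at least $2\times2$ and on the infinite lattice.
The restriction on the size is sharp.
Our main result, Theorem~\ref{theomain}, is about translation invariant processes with independent non-constant births.
It says that the single identity
\begin{equation}
\label{eqonesite}
 \zeta^+\wedge\zeta^- \ \overset{d}{=}\ \xi
\end{equation}
at one site forces the births to be exponential or geometric, up to a shift, and the process to be a mixture of the product processes of~\cite{rssv}.
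So does independence of the annihilated masses, whatever their law.
The birth law may be any non-degenerate distribution on $\R$.
The model makes sense on $\Z^d$, and for $d\ge3$ the same theorems show that no such law has any of these properties.

The passage from~\eqref{eqonesite} to self-duality uses entropy.
For discrete queues, Prabhakar and Gallager~\cite{prabhakar03} compared entropies by means of a bijection between inputs and outputs, and we start from the same idea.
The difficulty is that the birth law may be singular and heavy tailed, so that it has neither a finite Shannon entropy nor a finite differential entropy.
We deal with this by adding a small noise, reducing modulo a large number, and averaging over the scale of the noise.
Averages of entropies over scales are familiar in fractal geometry~\cite{hochman12}, and our Lemma~\ref{lemmaunimodular} is in the spirit of the inequality of Zamir and Feder~\cite{zamir93} for linear images of independent variables.

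In Section~\ref{secdef} we describe the process by a height function.
Section~\ref{secdual} treats self-duality with arbitrary boundary conditions.
The main theorem is proved in Section~\ref{secmain}, and Section~\ref{seclpp} applies it to last passage percolation.
Three lemmas on entropy and information are proved in the appendices.

\section{Flow fields and height functions}
\label{secdef}

We use coordinates in which the flows travel parallel to the axes.
The dimension is $d\ge2$, the unit vectors are $e_1,\dots,e_d$, inequalities between sites are coordinatewise, and $\ell(y)=y_1+\dots+y_d$ is the \emph{level} of $y$.
A law is \emph{non-degenerate} if it is not a point mass.

\subsection{Births and annihilations}

A \emph{box} is a set $S=\{y\in\Z^d:v\le y\le v'\}$ whose \emph{sides} $v_i'-v_i$ are positive.
Let $\din S$ be the set of $y\in S$ with $y_i=v_i$ for some $i$, and $\dout S$ the set of those with $y_i=v_i'$ for some $i$.
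A \emph{height function} is a real function $G$ on $S$ or on $\Z^d$, taken up to an additive constant.
We write $\nabla G(A)=\bigl(G(w)-G(w')\bigr)_{w,w'\in A}$ for its increments on a set $A$.
Its \emph{births} and \emph{annihilations} are
\begin{equation}
\label{eqbirths}
 \xi_y=G(y)-\max_i G(y-e_i),
 \qquad
 \hat\xi_y=\min_i G(y+e_i)-G(y).
\end{equation}
In a box they are defined for $y\notin\din S$ and for $y\notin\dout S$, respectively.
By~\eqref{eqbirths}, $G(w)$ is a function of the heights on $\din S$ and the births at sites $y\le w$.
It is also a function of the heights on $\dout S$ and the annihilations at sites $y\ge w$.

The increments $G(w+e_i)-G(w)$ are called \emph{flows}.
For $d=2$ put
\[
 \eta_y^+=G(y)-G(y-e_1),\quad
 \eta_y^-=G(y)-G(y-e_2),\quad
 \zeta^+_y=\eta^+_{y-e_2},\quad
 \zeta^-_y=\eta^-_{y-e_1}.
\]
Then~\eqref{eqflow} holds at $y$, and $\zeta_y^+\wedge\zeta_y^-=\hat\xi_{y-e_1-e_2}$.
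Conversely, flows with $\eta^+-\eta^-=\zeta^+-\zeta^-$ at each site come from a height function.
So the flow fields of~\cite{rssv} are the non-decreasing height functions in the plane, a representation that appears in~\cite[Appendix~D]{rssv}.
We allow flows of either sign.

\subsection{Forward and backward evolutions}

A random height function on a box $S$ is \emph{forward with law} $\pi$ if its births are i.i.d.\ with law $\pi$ and independent of $\nabla G(\din S)$.
This is the broken line process with an arbitrary random boundary condition.
It is \emph{backward with law} $\hat\pi$ if its annihilations are i.i.d.\ with law $\hat\pi$ and independent of $\nabla G(\dout S)$.
On $\Z^d$, these words mean that the property holds in every box.

The \emph{dual} of $G$ is $G^*(y)=-G(v+v'-y)$ in a box, and $G^*(y)=-G(-y)$ on $\Z^d$.
The births of $G^*$ are the annihilations of $G$, so $G^*$ is forward exactly when $G$ is backward.
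We say that $G$ is \emph{self-dual} if $G^*$ has the law of $G$.
The hypothesis of~\cite[Theorem~3.1]{rssv} is that $G$ is forward and self-dual in a $1\times1$ box, with independent incoming flows.

Order $\Z^d$ by level, and lexicographically within each level.
This total order $\prec$ is preserved by translations and reversed by $y\mapsto-y$.

\begin{lemma}
\label{lemmaorder}
Let $G$ be a random height function on $\Z^d$.
If each $\xi_y$ has law $\pi$ and is independent of $\nabla G(A)$ for every finite $A\subset\{w:w\prec y\}$, then $G$ is forward with law $\pi$.
The same holds with $\hat\xi_y$, $\succ$ and `backward'.
\end{lemma}

\begin{proof}
Take $S=\{0\le y\le v'\}$, and let $V$ be the finite set of $y\le v'$ with $\ell(y)\ge0$.
Going through $V$ in the order $\prec$, we see that the births in $V$ are i.i.d.\ and independent of the increments on level $-1$.
Now $\nabla G(\din S)$ is a function of these increments and of the births at those sites of $V$ that have a non-positive coordinate.
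No such site is in $S\setminus\din S$.
For the last statement consider $G^*$.
\end{proof}

\subsection{Exponential and geometric fields}

Let $t_0\in\R$, and let $U$ be $\R_+$ or $c\Z_+$ with $c>0$.
For $\alpha>0$, let $\pi_\alpha$ be the law on $t_0+U$ with
\[
 \pi_\alpha[t_0+r,\infty)=e^{-\alpha r},\qquad r\in U.
\]
We call these shifted exponential and geometric laws \emph{memoryless}.
Replacing $G$ by $G-t_0\ell$ subtracts $t_0$ from all flows, births and annihilations, so in proofs we may take $t_0=0$.

For $d=2$ and $0<\beta<\alpha$, there is a translation invariant law $P_{\alpha,\beta}$ under which $G$ is forward with law $\pi_\alpha$ and the flows entering any box are independent, the $\zeta^+$ with law $\pi_\beta$ and the $\zeta^-$ with law $\pi_{\alpha-\beta}$; see~\cite[Section~3.1]{rssv}.
The parameters $t_0$ and $U$ are common to the three laws.

\section{Self-duality with arbitrary boundary conditions}
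\label{secdual}

We first identify the birth law by looking around a single site.
The law of the boundary flows is found afterwards.

\subsection{The law of the births}

\begin{proposition}
\label{proplocal}
Let $S$ be a box with all sides at least $2$.
Suppose that $G$ is forward in $S$ with a non-degenerate law $\pi$, and backward with some law $\hat\pi$.
Then $d=2$, $\pi=\hat\pi=\pi_\alpha$ is memoryless, and a.s.\ all flows belong to $t_0+U$.
\end{proposition}

\begin{proof}
The idea is that when the height at a site is low enough, the forward evolution forgets it.
The backward evolution can reproduce this only if $\hat\pi$ has no memory.

Fix $y\in S\setminus(\din S\cup\dout S)$ and put
\begin{gather*}
 t=G(y),\qquad p_i=G(y+e_i),\qquad u_j=G(y-e_j),\\
 a_i=\max_{j\ne i}G(y+e_i-e_j),\qquad b_j=\min_{i\ne j}G(y+e_i-e_j).
\end{gather*}
Write $\xi,\xi_i$ for the births at $y,y+e_i$, and $\hat\xi,\hat\xi_j$ for the annihilations at $y,y-e_j$.
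Then
\begin{equation}
\label{eqlocal}
 t=\max_j u_j+\xi=\min_i p_i-\hat\xi,
 \qquad p_i=(t\vee a_i)+\xi_i,
 \qquad u_j=(t\wedge b_j)-\hat\xi_j.
\end{equation}
The births at sites $\ge y$ are independent of the increments on $\{w\in S:w\not\ge y\}$, and the annihilations at sites $\le y$ are independent of the increments on $\{w\in S:w\not\le y\}$.
The sites $y+e_i-e_j$, $i\ne j$, belong to both sets.
Normalize $G(y+e_1-e_2)=0$ and condition on the heights at these sites.
Under almost every conditional law, the $a_i$ and $b_j$ are constants, and
\begin{itemize}
\item $\xi,\xi_1,\dots,\xi_d$ are i.i.d.\ with law $\pi$ and independent of $(u_j)_j$;
\item $\hat\xi,\hat\xi_1,\dots,\hat\xi_d$ are i.i.d.\ with law $\hat\pi$ and independent of $(p_i)_i$.
\end{itemize}
We work under such a law.
Each of the vectors $(\xi_i)_i$ and $(\hat\xi_j)_j$ is independent of $t$, and
\begin{equation}
\label{eqmin}
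 \hat\xi=\min_i\bigl(\xi_i+[a_i-t]^+\bigr),
 \qquad
 \xi=\min_j\bigl(\hat\xi_j+[t-b_j]^+\bigr).
\end{equation}
Thus $\hat\pi(J)\ge\pi(J)^d$ and $\pi(J)\ge\hat\pi(J)^d$ for $J=(r,\infty)$ and $J=[r,\infty)$.
It follows that the two supports have the same infimum $t_0$ and the same supremum, and that $t_0$ is an atom of both laws or of neither.
In particular $\hat\pi$ is non-degenerate, so the hypotheses are symmetric under duality.
Let $a=\min_i a_i$ and $b=\max_j b_j$.
Duality exchanges the events $\{t\le a\}$ and $\{t\ge b\}$.

\emph{Step 1: one of these events has positive probability.}
Otherwise $a<t<b$ a.s.
Choose $i,j$ with $a_i=a$ and $b_j=b$.
By~\eqref{eqmin}, $\hat\xi\le\xi_i$ and $\xi\le\hat\xi_j$.
So each of $\pi,\hat\pi$ dominates the other, whence $\pi=\hat\pi$ and $\hat\xi=\xi_i$ a.s.
Then $\xi_i=p_i-t$ is independent of $t$, and also independent of $p_i$.
The characteristic functions satisfy $\phi_{p_i}=\phi_t\phi_\pi$ and $\phi_t=\phi_{p_i}\overline{\phi_\pi}$.
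Hence $|\phi_\pi|=1$ near the origin, and $\pi$ is degenerate, a contradiction.
By duality we may assume that $F=\{t\le a\}$ has positive probability.

\emph{Step 2: loss of memory.}
If $X$ has law $\nu$ and $\nu[r,\infty)>0$, let $\theta_r\nu$ be the law of $X-r$ given $X\ge r$.
Put $R=\min_ip_i-a$.
It is independent of $\hat\xi$, and $\hat\xi-R=a-t$.
On $F$ it coincides with $\min_i(\xi_i+a_i-a)$, which is independent of $t$.
Let $\rho$ be the law of this minimum and $\kappa$ the law of $a-t$ given $F$.
Computing $P(R\in\dd r,\ \hat\xi-R\in B)$ in two ways, for Borel $B\subset[0,\infty)$, gives
\[
 P(R\in\dd r)\,\hat\pi(r+B)=P(F)\,\rho(\dd r)\,\kappa(B).
\]
So $\theta_r\hat\pi$ is defined and equals $\kappa$ for $\rho$-a.e.\ $r$.
The same holds for $\pi$-a.e.\ $r$, because $\rho(\dd r)\ge\pi[r,\infty)^{d-1}\pi(\dd r)$.

As $r\to-\infty$ the mass of $\theta_r\hat\pi$ escapes to infinity.
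Therefore $t_0$ is finite, and we take $t_0=0$.
If $0$ is an atom of both laws, take $r=0$; otherwise let $r\downarrow0$.
Either way $\kappa=\hat\pi$.
With $\Gamma(\nu)=\{r\ge0:\nu[r,\infty)>0,\ \theta_r\nu=\nu\}$, we have shown that
\begin{equation}
\label{eqmemory}
 \pi\text{-a.e.\ $r$ is in }\Gamma(\hat\pi),
 \qquad
 \text{and $a-t$ has law $\hat\pi$ given $t\le a$.}
\end{equation}
Since $\Gamma(\hat\pi)$ contains a positive number, $\hat\pi$ has unbounded support, and so does $\pi$.
Now $t=\max_ju_j+\xi$ shows that $P(t\ge b)>0$.
Hence the dual of~\eqref{eqmemory} holds too: $\hat\pi$-a.e.\ $r$ is in $\Gamma(\pi)$, and $t-b$ has law $\pi$ given $t\ge b$.

\emph{Step 3: both laws are memoryless.}
Let $\nu$ be $\pi$ or $\hat\pi$.
As $\theta_{r+s}=\theta_s\theta_r$ for $r,s\ge0$, the set $\Gamma(\nu)\cup-\Gamma(\nu)$ is a non-trivial subgroup of $\R$, and $\nu[r,\infty)$ is multiplicative on $\Gamma(\nu)$.
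If $\Gamma(\nu)$ is dense in $\R_+$, then $\nu$ is exponential by monotonicity.
In that case Step~2 shows that the other set $\Gamma$ is dense as well, so both laws are exponential.
Otherwise $\Gamma(\pi)=c\Z_+$ and $\Gamma(\hat\pi)=\hat c\Z_+$.
Then $\pi$ is carried by $\hat c\Z_+$, so it has an atom at $0$, and hence one at $c$.
Thus $c\in\hat c\Z$, and likewise $\hat c\in c\Z$.
So $c=\hat c$ and both laws are geometric on $c\Z_+$.
In both cases $\pi=\pi_\alpha$ and $\hat\pi=\pi_{\hat\alpha}$, with the same $U$.

\emph{Step 4: the rates and the dimension.}
The variable $\mu=\min_j\hat\xi_j$ has law $\pi_{d\hat\alpha}$ and is independent of $t$.
By~\eqref{eqmin}, $\xi=\mu$ when $t\le\min_jb_j$.
Take $r>0$ and $x\in U$ so large that $x\ge r$ and $a-x+r\le\min_jb_j$.
Then
\[
 \{t-\xi\le a-x,\ \xi\le r\}=\{t-\mu\le a-x,\ \mu\le r\},
\]
since $t\le\min_jb_j$ on each of these events.
Recall that $t-\xi=\max_ju_j$ is independent of $\xi$.
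Using~\eqref{eqmemory} for the second event, we get
\[
 P(t-\xi\le a-x)\,\pi_\alpha[0,r]
 =P(F)\,e^{-\hat\alpha x}\,\E\bigl[e^{\hat\alpha\mu};\mu\le r\bigr].
\]
The expectation is a constant multiple of $\pi_{(d-1)\hat\alpha}[0,r]$.
The same $x$ can be used for any two values of $r$, so $\pi_\alpha[0,r]/\pi_{(d-1)\hat\alpha}[0,r]$ does not depend on $r$.
Hence $\alpha=(d-1)\hat\alpha$.
By duality $\hat\alpha=(d-1)\alpha$.
Therefore $d=2$ and $\alpha=\hat\alpha$.

\emph{Step 5: the flows.}
A flow $G(w+e_i)-G(w)$ is at least $\xi_{w+e_i}$ and at least $\hat\xi_w$, and in a planar box one of the two is defined.
So the flows are non-negative.
Suppose $U=c\Z_+$.
Given $t$, the first minimum in~\eqref{eqmin} is attained at either index with positive probability, so $[a_i-t]^+\in c\Z$ a.s.
Likewise $[t-b_j]^+\in c\Z$.
Since $a_1=b_2$ and $a_2=b_1$, we get $a_i-t\in c\Z$.
By~\eqref{eqlocal} and~\eqref{eqbirths}, all heights in the $2\times2$ box centered at $y$ differ by multiples of $c$.
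Each edge of $S$ lies in such a box.
\end{proof}

\subsection{Finite boxes}

For $S=\{0,\dots,m\}\times\{0,\dots,n\}$, denote the incoming flows and their \emph{charge} by
\[
 \zeta_i^+=G(i,0)-G(i-1,0),\qquad
 \zeta_j^-=G(0,j)-G(0,j-1),\qquad
 q=\sum_{i=1}^m\zeta_i^+-\sum_{j=1}^n\zeta_j^-.
\]
The charge equals $G(m,0)-G(0,n)$, so it is also a function of the outgoing flows.

\begin{theorem}
\label{theobox}
Let $S\subset\Z^d$ be a box with all sides at least $2$, and let $G$ be forward in $S$ with a non-degenerate law $\pi$.
The following are equivalent:
\begin{enumerate}
\item $G$ is self-dual.
\item $G$ is backward with some law.
\item $d=2$, $\pi=\pi_\alpha$ is memoryless, the incoming flows lie in $t_0+U$, and given $q$ they have density proportional to $\exp(-\alpha\sum_j\zeta_j^-)$ with respect to Lebesgue (or counting) measure on the vectors in $(t_0+U)^{m+n}$ with charge $q$.
\end{enumerate}
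\end{theorem}

The conditional law in Item~3 is that of the flows under $P_{\alpha,\beta}$ given their charge, for any $\beta$.
The law of the charge is unrestricted.

\begin{proof}
Item~1 clearly implies Item~2.
For the other implications we have $d=2$ and $\pi=\pi_\alpha$, by Proposition~\ref{proplocal} or by assumption.
Take $t_0=0$, condition on $q$, and normalize $G(0,n)=0$, $G(m,0)=q$.
The conditioning preserves the forward and backward properties.
Summing $\xi_y-\hat\xi_{y-e_1-e_2}=G(y)-G(y-e_1)-G(y-e_2)+G(y-e_1-e_2)$ over the box gives
\begin{equation}
\label{eqbalance}
 \sum\xi-\sum\hat\xi=G(m,n)+G(0,0)-q.
\end{equation}
Split the other heights into those on $\din S$, those in the interior, and those on $\dout S$, and call these vectors $x$, $w$ and $z$.
Densities refer to Lebesgue measure, or to counting measure on powers of $c\Z$.

Assume Item~2.
By Proposition~\ref{proplocal}, $G$ is non-decreasing, takes values in $c\Z$ in the geometric case, and is backward with law $\pi_\alpha$.
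Given $x$, the map from births to $(w,z)$ is triangular and preserves the reference measure.
So $(w,z)$ has conditional density $C\exp(-\alpha\sum\xi)$ on the set where $G$ is non-decreasing.
In the same way, given $z$, the pair $(x,w)$ has density $C\exp(-\alpha\sum\hat\xi)$ on that set.
Hence $x$ and $z$ have densities $f$ and $g$.
Equating the two expressions for the joint density and using~\eqref{eqbalance},
\[
 f(x)\,e^{-\alpha G(0,0)}=g(z)\,e^{\alpha(G(m,n)-q)}
 \qquad\text{for almost every non-decreasing }G.
\]
The pairs $(w,z)$ that are non-decreasing and everywhere larger than $q\vee0$ form a set of positive measure, and each of them is compatible with every non-decreasing $x$.
By Fubini's theorem the left-hand side is a.e.\ constant on such $x$.
As $G(0,0)=-\sum_j\zeta_j^-$, this is Item~3.

Assume Item~3.
Then $G$ has density proportional to $\exp(\alpha G(0,0)-\alpha\sum\xi)$ on the non-decreasing functions.
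In our normalization $G^*(y)=q-G((m,n)-y)$.
This map preserves the reference measure, and by~\eqref{eqbalance} it preserves the density.
\end{proof}

The condition on the sides cannot be relaxed.
Take $n=1$ and any law $\pi$ on $\R_+$.
Let $\zeta^+_1,\dots,\zeta^+_m$ be i.i.d.\ with law $\pi$ and let $\zeta_1^-$ be their sum.
Then $G(0,1)=G(m,0)$, and the increments along the upper row are the births.
Read along the lower row and then along the upper one, $G$ is a random walk with $2m$ steps.
Duality reverses the order of the steps, so $G$ is self-dual.

\subsection{The infinite lattice}

Translation invariance is not assumed in the next theorem; it is a consequence.

\begin{theorem}
\label{theolattice}
Let $G$ be forward on $\Z^d$ with a non-degenerate law $\pi$.
The following are equivalent:
\begin{enumerate}
\item $G$ is self-dual.
\item $G$ is backward with some law.
\item $d=2$, $\pi=\pi_\alpha$ is memoryless, and $G$ has law $\int P_{\alpha,\beta}\,\lambda(\dd\beta)$ for a probability measure $\lambda$ on $(0,\alpha)$.
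\end{enumerate}
\end{theorem}

\begin{proof}
Item~3 implies Item~1 by Theorem~\ref{theobox} for boxes centered at the origin, and Item~1 implies Item~2.
Assume Item~2.
Then $d=2$ and $\pi=\pi_\alpha$, and we take $t_0=0$.
Consider the flows $(\zeta_i^+)_{i\ge1}$ and $(\zeta_j^-)_{j\ge1}$ that enter the quadrant $\Z_+^2$.
The density in Theorem~\ref{theobox} is invariant under permutations of either sequence.
It also shows that $\zeta_1^+\wedge\zeta_1^-$ has law $\pi_\alpha$ and is independent of $\bigl(\zeta_1^+-\zeta_1^-,(\zeta^\pm_i)_{i\ge2}\bigr)$, because the charge is a function of the latter variables.

By de Finetti's theorem for separately exchangeable sequences~\cite[Section~3]{aldous85}, the empirical laws of the two sequences converge to random laws $\pi^+$ and $\pi^-$, given which the flows are independent with these laws.
The limits depend only on the flows with index at least $2$.
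So, given $\pi^\pm$, the minimum $\zeta_1^+\wedge\zeta_1^-$ still has law $\pi_\alpha$ and is independent of $\zeta_1^+-\zeta_1^-$.
For $F^\pm(r)=\pi^\pm[r,\infty)$, lack of memory of this minimum gives
\[
 F^+(r+s)\,F^-(r)=e^{-\alpha r}F^+(s),\qquad r,s\in U.
\]
Taking $s=0$ we get $F^+(r)F^-(r)=e^{-\alpha r}$, and then $F^+(r+s)=F^+(r)F^+(s)$.
Thus $\pi^+=\pi_\beta$ and $\pi^-=\pi_{\alpha-\beta}$ for a random $\beta\in(0,\alpha)$.

The births in the quadrant are independent of these flows, so the law of $G$ on $\Z_+^2$ is a mixture of the $P_{\alpha,\beta}$.
The same holds on $v+\Z_+^2$ for each $v\le0$.
By the law of large numbers, the mixing measure is determined by the law of $G$ on $\Z_+^2$, so it does not depend on $v$.
\end{proof}

\section{Translation invariant fields}
\label{secmain}

We now come to the main result.
A random height function on $\Z^d$ is \emph{translation invariant} if the law of its flows is.

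\begin{theorem}
\label{theomain}
Let $G$ be a translation invariant height function on $\Z^d$, $d\ge2$, whose births are independent with a non-degenerate law $\pi$ on $\R$.
The following are equivalent:
\begin{enumerate}
\item The annihilation $\hat\xi_0$ has law $\pi$.
\item The annihilations $(\hat\xi_y)_{y\in\Z^d}$ are independent.
\item $G$ is self-dual.
\item $d=2$, $\pi=\pi_\alpha$ is memoryless, and the law of $G$ is a mixture of the $P_{\alpha,\beta}$, $0<\beta<\alpha$.
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem~3.1]{rssv}.
Indeed, as shown there, a self-dual triple of independent variables extends to a translation invariant field whose flows $\zeta^+$ along a row are i.i.d.
Such a field satisfies Item~1, and by the law of large numbers the mixture in Item~4 has a single component.

The theorem does not assume that the births are independent of the earlier flows.
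This is automatic, by the next lemma, which is proved in Appendix~\ref{appforward}.
In the plane and under moment assumptions, related measurability results for Busemann functions are found in~\cite{janjigian25}.

\begin{lemma}
\label{lemmaforward}
A translation invariant height function with independent births is forward.
\end{lemma}

\subsection{Entropy at small scales}

Let $H$ denote Shannon entropy and $I$ mutual information.
Besides their elementary properties we use lower semicontinuity:
\begin{equation}
\label{eqlsc}
 I(X;Y)\le\liminf_n I(X_n;Y_n)\qquad\text{if }(X_n,Y_n)\to(X,Y)\text{ in law}.
\end{equation}
This holds because relative entropy is jointly lower semicontinuous under weak convergence~\cite[Lemma~1.4.3]{dupuis97}.

We have two parameters, an integer $M\ge1$ and $\epsilon\in(0,1]$.
Let $[x]$ be the representative of $x$ modulo $M$ in $[-M/2,M/2)$, taken coordinatewise for vectors.
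For a random vector $X$ in $\R^k$, let $h(X)$ be the differential entropy \emph{of} $[X]$, equal to $-\infty$ if there is no density.
Conditional entropies are averaged over the condition, as usual.
We have $h(X)\le k\log M$, and $h(X)$ is finite if $[X]$ has a bounded density.
For $K$ with finitely many values,
\[
 0\le h(X)-h(X\mid K)=I([X];K)\le H(K).
\]
A matrix is \emph{unimodular} if it has integer entries and determinant $\pm1$.
Such a matrix $L$ acts as an automorphism of the torus $(\R/M\Z)^k$, so $h(LX+v)=h(X)$ for constant $v$.

The letter $Z$ stands for a standard Gaussian vector independent of everything else, and $o(1)$ refers to the joint limit $M\to\infty$, $\epsilon\to0$.
We average a function $f(M,\epsilon)$ over scales by
\[
 \langle f\rangle_M=\frac1M\int_M^{2M}f(M,e^{-s})\,\dd s.
\]
The following two lemmas are proved in Appendix~\ref{appentropy}.

\begin{lemma}
\label{lemmanoise}
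For random vectors $X,R$ in $\R^k$ with any joint law,
\[
 h(X+\epsilon R)\le h(X+\epsilon Z)+\sum_{i=1}^k\log\bigl(11(1+\E|R_i|)\bigr).
\]
\end{lemma}

\begin{lemma}
\label{lemmaunimodular}
Let $X\in\R^k$ have independent coordinates, and let $K$ be a Borel function of $X$ with values in a finite set $\mathcal K$.
For $j\in\mathcal K$ let $L_j,L_j'$ be unimodular and $v_j\in\R^k$.
Suppose that $X$ is a Borel function of $Y=L_KX+v_K$, and put
\[
 \Delta=h(Y+\epsilon L_K'Z)-h(X+\epsilon Z).
\]
Then $|\Delta|$ is bounded by a constant that depends only on the family $(L_j,L_j')_{j\in\mathcal K}$, and
\[
 \liminf_{M\to\infty}\ \langle\Delta\rangle_M\ge0.
\]
\end{lemma}

\subsection{Entropy of the annihilated mass}

\begin{proposition}
\label{propentropy}
Let $G$ be translation invariant and forward.
Put $\varphi=h(\xi_0+\epsilon Z)$ and $\hat\varphi=h(\hat\xi_0+\epsilon Z)$.
For every finite $A\subset\{w:w\succ0\}$,
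\[
 I\bigl(\hat\xi_0;\nabla G(A)\bigr)\le\liminf_{M\to\infty}\ \langle\hat\varphi-\varphi\rangle_M.
\]
\end{proposition}

\begin{proof}
We first explain the argument when the flows are discrete with finite entropy.
Up to boundary terms, the entropy of $G$ in a large box is $H(\xi_0)$ per site.
Revealing the heights in decreasing order shows that it is at most $H(\hat\xi_0\mid\nabla G(A))$ per site, and the two facts give $I(\hat\xi_0;\nabla G(A))\le H(\hat\xi_0)-H(\xi_0)$.
In general we do the same for a perturbed height function.
The perturbation is chosen so that most annihilations receive independent Gaussian errors, and its effect on the births is controlled by Lemma~\ref{lemmaunimodular}.

\emph{The perturbation.}
Enlarging $A$, we may assume that it contains $e_1,\dots,e_d$.
Fix a real number $\gamma<I(\hat\xi_0;\nabla G(A))$ and an integer $n\ge2$.
The translates of $\{1,\dots,n\}^d$ by $n\Z^d$ are called \emph{blocks}.
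A site $y$ is \emph{inner} if all the $y+e_i$ lie in the block of $y$.
Let $\iota_y$ be the least $i$ that minimizes $G(y+e_i)$, and write $y^+=y+e_{\iota_y}$.
Note that $\iota_y$ is a function of $\nabla G(y+A)$.
Take i.i.d.\ standard Gaussians $(Z_y)$, independent of $G$, and define recursively in each block
\[
 W_y=\begin{cases}W_{y^+}-Z_y,& y\text{ inner},\\ -Z_y,&\text{otherwise}.\end{cases}
\]
Normalize $G(0)=0$, and put $\tilde G=G+\epsilon W$ and $D_y=\tilde G(y^+)-\tilde G(y)$.
At inner sites, $D_y=\hat\xi_y+\epsilon Z_y$.
Given $G$, each $-W_y$ is a sum of at most $d(n-1)+1$ of the Gaussians.
So at the other sites $D_y=\hat\xi_y+\epsilon R_y$ with $\E|R_y|\le dn$.

Let $\Lambda=\{1,\dots,N\}^d$, with $N$ a multiple of $n$.
Given $G$, the vector $W|_\Lambda$ is a unimodular image of $(Z_y)_{y\in\Lambda}$.
Hence $[\tilde G|_\Lambda]$ has a bounded density, and the entropies below are finite.
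We estimate $h(\tilde G|_\Lambda)$ from both sides.

\emph{Upper bound.}
Let $\mathcal H_y$ be generated by the $[\tilde G(w)]$ with $w\in\Lambda$, $w\succ y$.
Then
\[
 h(\tilde G|_\Lambda)=\sum_{y\in\Lambda}h\bigl(\tilde G(y)\mid\mathcal H_y\bigr).
\]
The $O(N^{d-1})$ terms with $y+A\not\subset\Lambda$ are at most $\log M$ each.
For the other terms, $X_y=[\nabla\tilde G(y+A)]$ is $\mathcal H_y$-measurable, and $[\tilde G(y^+)]$ is determined by $\mathcal H_y$ and $\iota_y$.
Therefore
\begin{align*}
 h\bigl(\tilde G(y)\mid\mathcal H_y\bigr)
 &\le h(D_y\mid\mathcal H_y,\iota_y)+H(\iota_y\mid\mathcal H_y)\\
 &\le h(D_y)-I([D_y];X_y)+H(\iota_y\mid X_y).
\end{align*}
The last line depends on $y$ only through its position in its block, and not on $N$.
As $M\to\infty$ and $\epsilon\to0$, we have $X_y\to\nabla G(y+A)$ and $[D_y]\to\hat\xi_y$ a.s.
By~\eqref{eqlsc}, eventually $I([D_y];X_y)\ge\gamma$, and $H(\iota_y\mid X_y)=H(\iota_y)-I(\iota_y;X_y)\to0$.
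Moreover $h(D_y)=\hat\varphi$ at inner sites.
The other sites form a fraction at most $d/n$, and Lemma~\ref{lemmanoise} applies to them.
We conclude that, for fixed $n$,
\begin{equation}
\label{equpper}
 \limsup_{N\to\infty}N^{-d}\,h(\tilde G|_\Lambda)
 \le\hat\varphi-\gamma+\frac dn\log\bigl(11(1+dn)\bigr)+o(1).
\end{equation}

\emph{Lower bound.}
List the blocks of $\Lambda$ in the order $\prec$ of their smallest sites.
For a block $B$, let $\mathcal G_B$ be generated by the heights on $\din\{0,\dots,N\}^d$ and by the $\xi_y$ and $Z_y$ in earlier blocks.
The values of $G$ and $\tilde G$ in earlier blocks are $\mathcal G_B$-measurable, so
\[
 h(\tilde G|_\Lambda)\ge\sum_B h\bigl(\tilde G|_B\mid\mathcal G_B\bigr).
\]
Since $G$ is forward, $X=(\xi_y)_{y\in B}$ and $Z=(Z_y)_{y\in B}$ are independent of $\mathcal G_B$.
The vector $g$ of heights at the sites $y-e_i\notin B$, $y\in B$, is $\mathcal G_B$-measurable.

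Fix $g$.
Then $X$ and $Y=G|_B$ determine each other continuously.
Let $K$ record the least maximizer of $i\mapsto G(y-e_i)$ at each $y\in B$, and $\iota_y$ at each inner $y\in B$.
It is a Borel function of $X$, and
\[
 Y=L_KX+v_K,\qquad W|_B=L_K'Z.
\]
Here $L_K$ and $-L_K'$ are integer matrices, triangular in the order $\prec$, with unit diagonal.
They belong to a finite family that depends only on $n$ and $d$.
Let $\Delta_g$ be the corresponding difference in Lemma~\ref{lemmaunimodular}.
It is Borel in $(g,\epsilon)$, because the densities involved are jointly Borel.
We have
\[
 h\bigl(\tilde G|_B\mid\mathcal G_B\bigr)=n^d\varphi+\E\Delta_g.
\]
Adding a constant to $g$ does not change $\Delta_g$.
By translation invariance, $\E\Delta_g$ is then the same for all blocks and all $N$, and
\begin{equation}
\label{eqlower}
 N^{-d}\,h(\tilde G|_\Lambda)\ge\varphi+n^{-d}\,\E\Delta_g.
\end{equation}
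By Lemma~\ref{lemmaunimodular} and Fatou's lemma, $\liminf_M\langle\E\Delta_g\rangle_M\ge0$.

Comparing~\eqref{equpper} with~\eqref{eqlower} and averaging over scales, we obtain
\[
 \liminf_{M\to\infty}\ \langle\hat\varphi-\varphi\rangle_M\ge\gamma-\frac dn\log\bigl(11(1+dn)\bigr).
\]
Let $n\to\infty$, and then let $\gamma$ increase to $I(\hat\xi_0;\nabla G(A))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theomain}]
By Lemma~\ref{lemmaforward}, $G$ is forward.
Item~4 implies Item~3 by Theorem~\ref{theolattice}, and Item~3 implies Items~1 and~2.
By Theorem~\ref{theolattice} again, it remains to see that each of Items~1 and~2 makes $G$ backward.

Under Item~1 we have $\hat\varphi=\varphi$.
Proposition~\ref{propentropy} shows that $\hat\xi_0$ is independent of $\nabla G(A)$ for every finite $A\subset\{w\succ0\}$.
So $G$ is backward, by translation invariance and Lemma~\ref{lemmaorder}.
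Under Item~2, apply Lemma~\ref{lemmaforward} to $G^*$.
\end{proof}

When the births have finite entropy, Item~1 can be replaced by the equality of two numbers.
Let $h_\infty$ denote differential entropy on $\R$.
We set $H=\infty$ for a law that is not discrete, and $h_\infty=-\infty$ for a law without density.

\begin{corollary}
\label{corentropy}
Let $G$ be as in Theorem~\ref{theomain}.
If $H(\xi_0)<\infty$, then $H(\hat\xi_0)\ge H(\xi_0)$.
If $\xi_0$ and $\hat\xi_0$ are integrable and $h_\infty(\xi_0)>-\infty$, then $h_\infty(\hat\xi_0)\ge h_\infty(\xi_0)$.
In both cases, equality is equivalent to Items~1--4.
\end{corollary}

\begin{proof}
In the first case, by~\eqref{eqlsc},
\[
 \hat\varphi-\varphi=I\bigl(\hat\xi_0;[\hat\xi_0+\epsilon Z]\bigr)-I\bigl(\xi_0;[\xi_0+\epsilon Z]\bigr)
 \le H(\hat\xi_0)-H(\xi_0)+o(1).
\]
In the second case $[\hat\xi_0+\epsilon Z]\to\hat\xi_0$ in $L^1$.
Since $\E|X|+\log2-h_\infty(X)$ is the relative entropy of $X$ with respect to the density $e^{-|x|}/2$, we get $\limsup\hat\varphi\le h_\infty(\hat\xi_0)$.
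The integer $K=(\xi_0-[\xi_0])/M$ has $\E|K|\to0$, hence $H(K)\to0$, and $\varphi\ge h(\xi_0)\ge h(\xi_0\mid K)=h_\infty(\xi_0)-H(K)$.

In both cases Proposition~\ref{propentropy} bounds $I(\hat\xi_0;\nabla G(A))$ by the difference of the two entropies.
This difference is therefore non-negative.
If it vanishes, then $G$ is backward and Item~4 holds.
Conversely, Item~1 gives equality.
\end{proof}

Items~1 and~2 have no such consequences in a finite box.
Let $\pi$ be any law with bounded support, take the $\zeta_i^+$ i.i.d.\ with law $\pi$, and take the $\zeta_j^-$ equal to a large constant.
Then the horizontal flows are i.i.d.\ with law $\pi$, and the annihilations are some of these flows.
For a forward process on the whole lattice with every $\hat\xi_y$ of law $\pi$, we do not know whether translation invariance can be dropped.

\section{Last passage percolation with general weights}
\label{seclpp}

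Let $(\omega_x)_{x\in\Z^d}$ be i.i.d.\ real weights.
A \emph{generalized Busemann function} is a real random field $B(x,x')$, with translation invariant law, such that
\[
 B(x,x')+B(x',x'')=B(x,x''),
 \qquad
 \omega_x=\min_iB(x,x+e_i).
\]
We do not ask for integrability.
Such fields arise as limits of differences of last passage times.
They exist under moment conditions; see~\cite{georgiou17} for the plane and~\cite{groathouse23} for all dimensions.
The \emph{dual weights} are
\[
 \hat\omega_x=\min_iB(x-e_i,x).
\]
For the planar exponential model they are a copy of the original weights.
This is the reason why the tree of geodesics in a given direction has the same law as its reflected dual~\cite{pimentel16,seppalainen18}.
The next statement shows that only the known solvable models have such dual weights.

\begin{corollary}
Let $B$ be a generalized Busemann function for i.i.d.\ non-constant weights on $\Z^d$.
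Suppose that $d\ge3$, or that $d=2$ and the law of the weights is not memoryless.
Then $\hat\omega_0$ and $\omega_0$ have different laws, and the dual weights are not independent.
If in addition $H(\omega_0)<\infty$, then $H(\hat\omega_0)>H(\omega_0)$.
\end{corollary}

\begin{proof}
The height function $G(y)=B(-y,0)$ is translation invariant, with $\xi_y=\omega_{-y}$ and $\hat\xi_y=\hat\omega_{-y}$.
Apply Theorem~\ref{theomain} and Corollary~\ref{corentropy}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lemmaforward}}
\label{appforward}

Fix a finite $A\subset\{w\prec0\}$.
By Lemma~\ref{lemmaorder} it suffices to show that $I(\xi_0;\nabla G(A))=0$.
We reconstruct the past approximately from the earlier births and a small amount of extra information.

Let $M\ge3$ and $\Lambda=\{1,\dots,N\}^d$.
Let $\partial$ consist of the $dN^{d-1}$ sites $y-e_i\notin\Lambda$ with $y\in\Lambda$.
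Normalize $G(0)=0$.
Put $G'=\lfloor MG\rfloor/M$ on $\partial$, and $G'(y)=\max_iG'(y-e_i)+\xi_y$ for $y\in\Lambda$.
By induction, $0\le G-G'\le1/M$.

For $y\in\Lambda$, let $V_y=0$ if the heights $G(y-e_i)$ are all within $M/4$ of each other.
Otherwise let $V_y$ be the least $i$ that maximizes $G'(y-e_i)$.
The probability that $V_y\ne0$ does not depend on $y$ or $N$, and it tends to $0$ as $M\to\infty$.
So $H(V_y)\le\delta_M$ for some $\delta_M\to0$.
Let $V$ consist of all the $V_y$ and of the residues $[G'(w)]$, $w\in\partial$.
Each residue has $M^2$ possible values, so
\[
 H(V)\le N^d\delta_M+2dN^{d-1}\log M.
\]

We claim that $[G'(y)]$ is a function of $V$ and of the births at the sites $w\preceq y$ of $\Lambda$.
Suppose that the $[G'(y-e_i)]$ are known.
If $V_y\ne0$, it indicates a maximizer.
If $V_y=0$, the differences between the $G'(y-e_i)$ are at most $M/4+1/M<M/2$ in absolute value, so they can be read from the residues, and again we find a maximizer.
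Adding $\xi_y$ gives $[G'(y)]$, and the claim follows by induction.

Since the births are independent, the chain rule gives
\[
 \sum_{y\in\Lambda}I\bigl(\xi_y;\,V,(\xi_w)_{w\in\Lambda,\,w\prec y}\bigr)=I\bigl((\xi_y)_{y\in\Lambda};V\bigr)\le H(V).
\]
All but $O(N^{d-1})$ sites $y\in\Lambda$ satisfy $y+A\subset\Lambda$.
By the claim, for $N=N(M)$ large, one of them has
\[
 I\bigl(\xi_y;[\nabla G'(y+A)]\bigr)\le\delta_M+1/M.
\]
As $M\to\infty$, this pair converges in law to $(\xi_0,\nabla G(A))$, by translation invariance and the bound on $G-G'$.
Now~\eqref{eqlsc} gives $I(\xi_0;\nabla G(A))=0$.
\qed

\section{Proof of Lemmas~\ref{lemmanoise} and~\ref{lemmaunimodular}}
\label{appentropy}

\begin{proof}[Proof of Lemma~\ref{lemmanoise}]
We may assume that $h(X+\epsilon R)$ and the $\E|R_i|$ are finite.
The chain rule, the independence of $Z$ from $(X,R)$, and a unimodular change of variables give
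\[
 h(X+\epsilon R)+h(\epsilon Z)
 \le h(X+\epsilon R,\,X+\epsilon Z)
 \le h(X+\epsilon Z)+h\bigl(\epsilon(R-Z)\bigr).
\]
The density of $[\epsilon Z_i]$ is at most $1/(\epsilon\sqrt{2\pi})+1/M\le2/\epsilon$, so $h(\epsilon Z)\ge k\log(\epsilon/2)$.
A real variable with first absolute moment at most $m$ has differential entropy at most $\log(2em)$.
As $|[x]|\le|x|$, we get $h(\epsilon(R-Z))\le\sum_i\log\bigl(2e\epsilon(1+\E|R_i|)\bigr)$.
The lemma follows since $4e<11$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmaunimodular}]
Let $T$ be unimodular and let $X'$ be any random vector independent of $Z$.
Apply Lemma~\ref{lemmanoise} to $(X',TZ)$ and to $(T^{-1}X',T^{-1}Z)$, and use the invariance of $h$ under $T$.
This gives
\begin{equation}
\label{eqbounded}
 \bigl|h(X'+\epsilon TZ)-h(X'+\epsilon Z)\bigr|\le C(T).
\end{equation}
Put $T_j=L_j^{-1}L_j'$ and $C=\max_jC(T_j)$.
Given $K$, the vectors $Y+\epsilon L_K'Z$ and $X+\epsilon T_KZ$ have the same entropy.
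Hence $|\Delta|\le C+\log|\mathcal K|$, which is the first assertion.

\emph{A single matrix.}
We show that if $X$ has independent coordinates and $T$ is unimodular, then
\begin{equation}
\label{eqlinear}
 \bigl\langle h(X+\epsilon TZ)-h(X+\epsilon Z)\bigr\rangle_M\ge-O(1/M).
\end{equation}
Let $\psi_i(s)=h(X_i+e^{-s}Z_i)$ for $s\ge0$.
By Lemma~\ref{lemmanoise}, $|\psi_i(s)-\psi_i(s')|\le\log\bigl(11(1+e^{|s-s'|})\bigr)$, uniformly in $M$.
Put $r_i=(\psi_i(M)-\psi_i(2M))/M$.
For fixed $\sigma\in\R$ and $M\ge|\sigma|$,
\begin{equation}
\label{eqshift}
 \frac1M\int_M^{2M}\bigl(\psi_i(s-\sigma)-\psi_i(s)\bigr)\dd s
 =\frac1M\int_{M-\sigma}^M\psi_i-\frac1M\int_{2M-\sigma}^{2M}\psi_i
 =\sigma r_i+O(1/M).
\end{equation}
For the given $M$, label the coordinates so that $r_1\ge\dots\ge r_k$.
There are finitely many labelings, so the constants do not depend on this choice.
Let $W=TZ$, and let $e^{\sigma_i}$ be the conditional standard deviation of $W_i$ given $W_1,\dots,W_{i-1}$.
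Then
\[
 \Sigma_i:=\sigma_1+\dots+\sigma_i=\tfrac12\log\det\operatorname{Cov}(W_1,\dots,W_i).
\]
These determinants are positive integers, and the last one is $(\det T)^2=1$.
Thus $\Sigma_i\ge0$ and $\Sigma_k=0$.
By the chain rule and independence, for $\epsilon=e^{-s}$,
\[
 h(X+\epsilon W)\ge\sum_ih\bigl(X_i+\epsilon W_i\mid(X_l,W_l)_{l<i}\bigr)=\sum_i\psi_i(s-\sigma_i),
\]
whereas $h(X+\epsilon Z)=\sum_i\psi_i(s)$.
Now~\eqref{eqlinear} follows from~\eqref{eqshift}, because
\[
 \sum_{i=1}^k\sigma_ir_i=\sum_{i=1}^{k-1}\Sigma_i\,(r_i-r_{i+1})\ge0.
\]

\emph{The general case.}
Fix $\delta>0$.
Products of intervals generate the Borel sets.
So there is a finite partition of $\R^k$ into such products for which, if $Q$ is the cell containing $X$, some $\mathcal K$-valued function $K'$ of $Q$ satisfies $P(K\ne K')\le\delta$.
By Fano's inequality we may also require $H(K\mid Q)\le\delta$.
Using~\eqref{eqbounded} on the event $K\ne K'$,
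\begin{align*}
 h(Y+\epsilon L_K'Z\mid Q)
 &\ge h(X+\epsilon T_KZ\mid Q,K)\\
 &\ge h(X+\epsilon T_{K'}Z\mid Q,K)-2C\delta\\
 &\ge h(X+\epsilon T_{K'}Z\mid Q)-(2C+1)\delta.
\end{align*}
Since $Q$ is a function of $Y$ and $[Y+\epsilon L_K'Z]\to Y$ a.s., \eqref{eqlsc} gives
\[
 h(Y+\epsilon L_K'Z)\ge h(Y+\epsilon L_K'Z\mid Q)+H(Q)-o(1).
\]
On the other hand $h(X+\epsilon Z)\le h(X+\epsilon Z\mid Q)+H(Q)$.
Altogether,
\[
 \Delta\ge h(X+\epsilon T_{K'}Z\mid Q)-h(X+\epsilon Z\mid Q)-(2C+1)\delta-o(1).
\]
Given $Q$, the coordinates of $X$ are still independent and $T_{K'}$ is constant.
Applying~\eqref{eqlinear} in each cell, we get $\liminf_M\langle\Delta\rangle_M\ge-(2C+1)\delta$.
Let $\delta\to0$.
\end{proof}

\end{document}
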